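\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Colorings in ZFC]{Acceptable Colorings with \\ No Bound on the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fn{{\mathfrak n}}
\def\fq{{\mathfrak q}}
\def\fs{{\mathfrak s}}
\def\fv{{\mathfrak v}}
\def\into{\longrightarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
We prove a dichotomy for semialgebraic families of equivalence relations. Either every large enough finite subfamily has an acceptable coloring, whatever the size of the continuum, or the family contains images of arbitrarily many pencils of parallel lines from a space of fixed dimension. It follows in ZFC that every $\RR^m$ is covered by finitely many sprays. If the continuum is large, then at least $(3/8-o(1))m^2$ sprays are needed.
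\end{abstract}

\maketitle

Let $I$ be a nonempty finite set. An $I$-{\bf indexed hyperspace} \cite{sim97,sch18} is a set $A$ together with equivalence relations $E_i$ on it, one for each $i \in I$. An {\bf acceptable coloring} of $\cA=(A;E_i)_{i\in I}$ gives each point of $A$ a color from $I$ so that no $E_i$-class has infinitely many points of color $i$. Many theorems, beginning with those of Sierpi\'nski and Kuratowski, say that some geometrically defined hyperspace has an acceptable coloring exactly when $2^{\aleph_0}$ is small enough. But de la Vega \cite{dlv1} found a natural hyperspace that has one outright. This leads to the question

\bigskip
\begin{center}
{\em When is a bound on the continuum really needed}?
\end{center}
\bigskip

De la Vega's example concerns sprays. A subset of $\RR^m$ is a {\bf spray} with center $c$ if it meets each sphere with center $c$ in a finite set. He covered the plane with three of them. Schmerl \cite[Question~2.4]{grid} asked how many it takes to cover $\RR^m$, and this problem is a principal motivation of \cite{sch18}. For $m\geq 3$, the published coverings by finitely many sprays all assume that $2^{\aleph_0}<\aleph_\omega$. So one must first ask

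\bigskip
\begin{center}
{\em Does {\rm ZFC} prove that finitely many sprays cover $\RR^m$}?
\end{center}
\bigskip

We answer the first question for large subfamilies of any semialgebraic family of equivalence relations, and we deduce that the answer to the second is yes.

\bigskip

{\bf \S0.\@ Introduction.} The standard example in which a bound on the continuum is needed is given by parallel lines.

\bigskip

{\sc Theorem 0.1}: (Davies \cite{dav}) {\em Fix $n\geq 2$ distinct directions in the plane, and let the classes of $E_i$ be the lines having the $i$th direction. Then $(\RR^2;E_i)_{i<n}$ has an acceptable coloring iff $2^{\aleph_0}<\aleph_{n-1}$.}

\bigskip

Sprays in the plane behave differently. The next theorem was proved in \cite{dlv1} for the vertices of an equilateral triangle and in \cite{sch10} in general.

\bigskip

{\sc Theorem 0.2}: (de la Vega, Schmerl) {\em Any three noncollinear points of $\RR^2$ are the centers of three sprays that cover $\RR^2$.}

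\bigskip

If $2^{\aleph_0}\leq\aleph_d$, then $(d+1)(m-1)+1$ sprays cover $\RR^m$; see \cite{ejm94,sim97,grid}. There is a converse when the centers are confined to a hyperplane.

\bigskip

{\sc Theorem 0.3}: (Andretta and Izmestiev \cite{ai}) {\em For $m\geq 3$ and $d<\omega$, $2^{\aleph_0}\leq\aleph_d$ iff $\RR^m$ is covered by $(d+1)(m-1)+1$ sprays whose centers are in general position in a hyperplane.}

\bigskip

Andretta and Izmestiev also showed in ZFC that countably many sprays cover $\RR^m$. They asked whether $m+1$ sprays with affinely independent centers do, and they suspected that this is provable in ZFC.

To state our results, call a semialgebraic hyperspace $\cA$ {\bf absolutely colorable} if, for each real closed field $R\supseteq\RR$, the hyperspace $\cA(R)$ defined over $R$ by the same formulas has an acceptable coloring. In particular, $\cA$ itself then has one. We will see in Theorem~1.3 that absolute colorability amounts to the absence of a finite configuration, so that it does not depend on cardinal arithmetic. If $\cA$ is not absolutely colorable, then it can have an acceptable coloring only if $2^{\aleph_0}<\aleph_{|I|-1}$.

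\bigskip

{\sc Definition 0.4}: Let $\cA=(A;E_i)_{i\in I}$, where $A$ is a subset of an analytic manifold. A {\bf parallel web of dimension} $r$ in $\cA$ consists of an open ball $U\subseteq\RR^r$, an analytic map $\Phi:U\into A$ and vectors $v_i\in\RR^r$ such that, for each $i\in I$, the derivative $\partial_{v_i}\Phi$ vanishes nowhere and $\Phi$ maps each segment in $U$ parallel to $v_i$ into a single $E_i$-class.

\bigskip

A {\bf semialgebraic family} $(E_c)_{c\in C}$ of equivalence relations on $A$ is one for which $A$, $C$ and $\{\langle c,a,b\rangle : aE_cb\}$ are semialgebraic. For finite $S\subseteq C$, let $\cA_S=(A;E_c)_{c\in S}$. Our main theorem says that parallel lines are the only obstruction.

\bigskip

{\sc Theorem 0.5}: {\em Let $(E_c)_{c\in C}$ be a semialgebraic family of equivalence relations on $A$. Let $\cK$ be any set of finite subsets of $C$ that is closed under taking subsets. Then exactly one of the following holds.

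$(1)$ There is $n<\omega$ such that $\cA_S$ is absolutely colorable whenever $S\in\cK$ and $|S|\geq n$.

$(2)$ There is $r<\omega$ such that, for arbitrarily large $S\in\cK$, there is a parallel web of dimension $r$ in $\cA_S$.}

\bigskip

The point of (2) is that $r$ stays fixed while $S$ grows. Nothing is assumed about the dimensions of the classes or about how they intersect. In Theorem~0.1, (2) holds with $r=2$. For the pencils of lines through points $c$ of the plane, which give rise to the clouds of \cite{kom,sch03}, it holds with $r=3$: take $\Phi(y,z)=y/z$ on a small ball in $\RR^2\times\RR$, and $v_c=(c,1)$.

For spheres, (2) can be refuted. Points of $\RR^m$ are in {\bf general position} if any $m+1$ or fewer of them are affinely independent.

\bigskip

{\sc Theorem 0.6}: {\em Let $2\leq m<\omega$ and $h=\lfloor m/2\rfloor$.

$(a)$ There is $n<\omega$ such that any $n$ points in general position in $\RR^m$ are the centers of $n$ sprays that cover $\RR^m$. Indeed, the corresponding hyperspace is absolutely colorable.

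$(b)$ If $n\leq hm-\binom h2$ and $n$ sprays cover $\RR^m$, then $2^{\aleph_0}<\aleph_{n-1}$.}

\bigskip

By (b), if $m\geq4$, then it is consistent with ZFC that no $m+1$ sprays cover $\RR^m$. For example, if the continuum is large, then $\RR^4$ needs at least $8$. We do not determine the exact number of sprays needed, and we do not decide whether four cover $\RR^3$ in ZFC.

The nearest classical relative of Theorem~0.5 is Bol's theorem that a hexagonal planar web, with one exceptional $5$-web, is equivalent to a union of pencils of lines (see \cite[\S1.2.3]{pp}). It is also in the spirit of the theorems of Elekes--Szab\'o type \cite{bb,cps}, in which a combinatorial hypothesis produces a commutative group. None of these is used in the proof.

The paper is arranged as follows. In \S1, the failure of absolute colorability is shown to be witnessed by a map that we call a net. In \S2, we reduce to nets for which the relations are pairwise transverse. In \S3, we prove a theorem about Lie algebras that produces large abelian subalgebras. A Lie algebra is attached to a transverse net in \S4, where the proof of Theorem~0.5 is completed. Sprays are treated in \S5.

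\bigskip

{\bf \S1.\@ Arrays and nets.} The main result of this section, Theorem~1.3, is a variant of Schmerl's characterization \cite{grid}, \cite[\S5]{sch18}; see also \cite{dlv2}. We give a full proof of the form that we need. The use of supports in a transcendence basis is taken from \cite{sch18}. For standard facts about semialgebraic sets, see \cite{bcr}.

\bigskip

{\sc Definition 1.1}: An $i$-{\bf line} in $X=\prod_{i\in I}X_i$ is obtained by fixing all coordinates but the $i$th. An {\bf array} in $(A;E_i)_{i\in I}$ is a function $X\into A$ that, for each $i$, maps each $i$-line one-to-one into a single $E_i$-class. It is an $\ell$-{\bf array} if each $|X_i|=\ell$. It is a {\bf net} if it is semialgebraic and each $X_i$ is a nonempty open interval.

\bigskip

{\sc Lemma 1.2}: ({\it cf.\@} Kuratowski \cite{kur51}) {\em Let $\epsilon\in\{0,1\}$ and $X=\prod_{i<n}\omega_{\epsilon+i}$. If each $Y_i\subseteq X$ meets each $i$-line in fewer than $\aleph_\epsilon$ points, then $\bigcup_{i<n}Y_i\neq X$.}

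\bigskip

{\it Proof}. This is clear if $n=1$. If $n>1$, then $|Y_{n-1}|\leq\aleph_{\epsilon+n-2}$. Fix a value of the last coordinate that does not occur in $Y_{n-1}$, and use induction. \qed

\bigskip

{\sc Theorem 1.3}: {\em Let $\cA=(A;E_i)_{i\in I}$ be semialgebraic over a real closed field $R$, and let $n=|I|$. The following are equivalent.

$(1)$ $\cA$ has a net.

$(2)$ $\cA$ has an $\ell$-array for every $\ell<\omega$.

$(3)$ For some real closed $R'\supseteq R$, $\cA(R')$ has no acceptable coloring.

\noindent If they hold and $|R|\geq\aleph_{n-1}$, then $\cA$ has no acceptable coloring.}

\bigskip

{\it Proof}. A net over $R$ defines a net over each $R'$. An acceptable coloring, pulled back by a net, contradicts Lemma~1.2 with $\epsilon=0$ if $|R'|\geq\aleph_{n-1}$. This proves $(1)\Longrightarrow(3)$ and the last sentence.

For the other implications, choose semialgebraic maps $f_i$ whose fibers are the $E_i$-classes. Let $F\subseteq R$ be a countable real closed field over which $A$ and the $f_i$ are defined, and fix a transcendence basis of $R$ over $F$. For a tuple $a$, let $\supp(a)$ be the least subset of this basis over which, together with $F$, $a$ is algebraic. It is finite, and only countably many tuples have a given support. For $a\in A$, we have $\supp(f_i(a))\subseteq\supp(a)$. Let
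$$I(a)=\{i\in I:\supp(f_i(a))=\supp(a)\}.$$

Let $s\in R^d$ enumerate $\supp(a)$, and write $a=g_a(s)$ with $g_a$ definable over $F$. Every $F$-definable set containing $s$ is a neighborhood of $s$. Hence, each of the following holds on a small enough box around $s$.
\begin{itemize}
\item[(i)] $g_a$ is continuous, maps into $A$ and is one-to-one in each variable.
\item[(ii)] If $s_j\notin\supp(f_i(a))$, then $f_ig_a$ does not depend on the $j$th variable.
\item[(iii)] If $\supp(b)=\supp(a)$ and $f_i(b)=f_i(a)$, then $f_ig_b=f_ig_a$.
\end{itemize}
For (i), note that near $s$ each component of $g_a$ is constant or strictly monotone in the $j$th variable. If all were constant, then $s_j$ would not be in $\supp(a)$.

For $i\notin I(a)$, pick $j$ such that $s_j\notin\supp(f_i(a))$, and let $w_i$ be the $j$th unit vector of $R^d$. By (i) and (ii),
\begin{equation}\tag{$*$}
\mbox{if $I(a)=\varnothing$, then $t\mapsto g_a\big(s+\textstyle\sum_i t_iw_i\big)$ is a net on a small box.}
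\end{equation}

$(2)\Longrightarrow(1)$: By compactness, some $\cA(R')$ has an array with domain $\omega_1\times\cdots\times\omega_n$. The existence of a net passes down from $R'$ to $R$ by Tarski's transfer principle, so assume that $R'=R$. The points $a$ of a given $E_i$-class for which $i\in I(a)$ all have the same support, so there are countably many of them. By Lemma~1.2 with $\epsilon=1$, some value $a$ of the array has $I(a)=\varnothing$. Apply $(*)$.

\smallskip

$(3)\Longrightarrow(2)$: Suppose that $\cA$ has no $\ell$-array. The same is true of each $\cA(R')$, so it is enough to color $\cA$. Partition $A$ into countable pieces according to the values of $\supp(a)$ and of all the $\supp(f_i(a))$. On a piece $P$, the set $J=I(a)$ is constant, and $s$ and the $w_i$ can be taken to be constant. By $(*)$, $J\neq\varnothing$.

Each class of $\bigcap_{i\in J}E_i$ meets $P$ in a finite set. For, suppose that $a_0,a_1,\ldots\in P$ are distinct and in one such class. For $\alpha\in\ell^I$, let $p(\alpha)=\sum_{i\in J}\alpha_i$. By (i)--(iii),
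$$\alpha\mapsto g_{a_{p(\alpha)}}\Big(s+\eta\sum_{i\notin J}\alpha_iw_i\Big)$$
is an $\ell$-array if $\eta>0$ is small enough, a contradiction.

Now argue as in \cite[Lemma~1.2]{sch18}. For each $i\in J$, label the $E_i$-classes that meet $P$ with distinct natural numbers. Give $a\in P$ a color $i\in J$ for which the label of its $E_i$-class is largest. The points of $P$ of color $i$ in one $E_i$-class lie in finitely many classes of $\bigcap_{j\in J}E_j$, so they are finite in number. Finally, all points of color $i$ in one $E_i$-class have the same support, so they lie in finitely many pieces. The coloring is therefore acceptable. \qed

\bigskip

{\sc Corollary 1.4}: {\em For each semialgebraic family over $\RR$ and each $n$, there is $\ell$ such that any $n$ relations from the family that have an $\ell$-array have a net.}

\bigskip

{\it Proof}. Otherwise, choose a counterexample for each $\ell$ and take a nonprincipal ultraproduct. The result is semialgebraic over an ultrapower of $\RR$ and satisfies (2) of Theorem~1.3, so it has a net. By \L o\'s's Theorem, the formula defining this net defines, with suitable parameters, a net in almost every factor. \qed

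\bigskip

{\bf \S2.\@ Transverse nets.} In a general hyperspace, classes of different relations can have large intersections. In this section we remove that difficulty by replacing the points of $A$ with finite arrays.

From now on, manifolds, bundles and sections are real analytic. The {\bf rank} of an analytic map on a connected manifold is the largest rank of its derivative; it is attained on a dense open set. To {\bf shrink} a manifold is to replace it with a nonempty connected open subset. By shrinking its domain, we can arrange that an analytic map is a submersion onto a submanifold.

\bigskip

{\sc Definition 2.1}: A {\bf transverse net} consists of finite sets $I\subseteq J$, a connected open $T\subseteq\RR^J$, an analytic submersion $x$ of $T$ onto a manifold $M$, and analytic maps $f_i$ ($i\in I$) of constant rank from $M$ into Euclidean spaces such that, with $\cE_i=\ker df_i$, we have everywhere
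$$0\neq\partial_ix\in\cE_i \qquad\mbox{and}\qquad \cE_i\cap\cE_j=0$$
for distinct $i,j\in I$. Its {\bf size} is $|I|$, and its {\bf dimension} is $\dim M$. We regard $M$ as a hyperspace whose classes are the fibers of the $f_i$.

\bigskip

{\sc Lemma 2.2}: {\em Suppose that $(1)$ of Theorem~$0.5$ fails and that $(2)$ does not hold with $r=1$. Then there are $k,q<\omega$ for which there are transverse nets of dimension at most $k$ and of arbitrarily large size having the following properties: $M$ is a submanifold of Euclidean space contained in $A^q$, and there are distinct $c_i$ $(i\in I)$, forming a member of $\cK$, such that any two points in a fiber of $f_i$ are $E_{c_i}$-equivalent in each of their $q$ coordinates.}

\bigskip

{\it Proof}. A {\em block} is a nonempty $\beta\in\cK$, and $E_\beta=\bigcap_{c\in\beta}E_c$. A {\em system} is a set $\Sigma$ of pairwise disjoint blocks, with union in $\cK$, such that $(A;E_\beta)_{\beta\in\Sigma}$ has a net. By fixing variables, we see that nonempty subsets of systems are systems. A net for a single block $\beta$ restricts to a parallel web of dimension $1$ in $\cA_\beta$. So the blocks that occur in systems have bounded size.

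By Theorem~1.3, there are systems with arbitrarily many blocks of size $1$. Let $w$ be the largest number such that there are systems with arbitrarily many blocks of size $w$. Call a block {\em small} if it has size $w$ and {\em large} if it has size $2w$. The number of large blocks in a system is bounded. So there is a largest $p\geq0$ such that there are systems with $p$ large blocks and arbitrarily many small ones. Choose $b\geq1$ so that
\begin{equation}\tag{$*$}
\mbox{no system has $p+1$ large blocks and $b$ small blocks.}
\end{equation}
The relations $E_\beta$ with $|\beta|\leq2w$ belong to one semialgebraic family. Let $\ell$ be given by Corollary~1.4 for $p+b+1$ members of that family, and let $q=\ell^{p+b}$.

Take a system $B\cup I$, where $B$ consists of $p$ large and $b$ small blocks, and $I$ consists of as many further small blocks as we please. Let
$$y:\prod_{\beta\in B}X_\beta\times\prod_{i\in I}X_i\into A$$
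be a net for it. For $i\in I$, let $g_i$ be a semialgebraic map whose fibers are the $E_i$-classes. Passing to a smaller box, assume that $y$ and each $g_iy$ are analytic and that no $\partial_iy$ vanishes anywhere. Let $T=\prod_{\beta\in B}X_\beta^\ell\times\prod_{i\in I}X_i$. For $\alpha\in\ell^B$, define $x^\alpha:T\into A$ by
$$x^\alpha(s,t)=y\big(\langle s_{\beta,\alpha(\beta)}:\beta\in B\rangle,\,t\big).$$
Let $x=\langle x^\alpha:\alpha\in\ell^B\rangle:T\into A^q$, and let $f_i$ be the map on $A^q$ that applies $g_i$ to each coordinate. Then $\partial_ix\neq0$ and $\partial_i(f_ix)=0$.

Fix distinct $i,j\in I$, and let $G=(f_ix,f_jx)$. We claim that $\ker dG\subseteq\ker dx$ on a dense open set. If not, then $(G,x^\alpha)$ has greater rank than $G$ for some $\alpha$. Permuting the $\ell$ coordinates within each $X_\beta^\ell$ permutes the components of $G$ and acts transitively on the $x^\alpha$. So the same is true of every $\alpha$.

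Choose a point of $T$ at which all these ranks are attained and at which, for each $\beta$, the coordinates $s_{\beta,0},\ldots,s_{\beta,\ell-1}$ are distinct. There, some vector of $\ker dG$ is outside each of the finitely many subspaces $\ker dx^\alpha$. It is tangent to a curve on which $G$ is constant, and every $x^\alpha$ is one-to-one on a short arc of this curve. Choose distinct $z_0,\ldots,z_{\ell-1}$ on such an arc. Then $\langle\alpha,u\rangle\mapsto x^\alpha(z_u)$ is an $\ell$-array for the blocks in $B$ together with the large block $i\cup j$. By the choice of $\ell$, this contradicts $(*)$. The claim is proved.

Shrink $T$ so that the claimed inclusions hold everywhere, each $f_ix$ has constant rank, and $x$ is a submersion onto a submanifold $M$. The restriction of $f_i$ to $M$ is analytic because $f_ix$ is. The claim says that $\cE_i\cap\cE_j=0$. To finish, let $k=q\dim A$, and let $c_i$ be any member of the block $i$. \qed

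\bigskip

{\bf \S3.\@ Indexed Lie algebras.} This section is purely algebraic, and its goal is Theorem~3.4. All Lie algebras are real and finite-dimensional.

\bigskip

{\sc Definition 3.1}: An {\bf indexed Lie algebra} is a Lie algebra $\fg$ with a finite family of subalgebras $\fh_i$ ($i\in I$) such that each nonzero element of $\fg$ lies outside $\fh_i$ for at least three $i$. We let $V_i=\fg/\fh_i$ and regard $\fg$ as a subspace of $\bigoplus_iV_i$. The {\bf size} $\nu(\fg)$ is the number of nonzero $V_i$. The {\bf defect} $\delta(\fg)$ is the codimension of $\fg$ in $\bigoplus_iV_i$.

\bigskip

Since $V_i\cap\fg=0$, we have $\dim V_i\leq\delta(\fg)$. A subalgebra $\fg'$ is indexed by the $\fg'\cap\fh_i$, and its spaces $V_i'$ are its projections to the $V_i$. Suppose that $\fg'$ has codimension at most $c$ in $\bigoplus_iW_i$, where $u$ of the spaces $W_i\supseteq V_i'$ are nonzero. This codimension is $\delta(\fg')+\sum_i\dim(W_i/V_i')$, so
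\begin{equation}\tag{$\dagger$}
\delta(\fg')\leq c\qquad\mbox{and}\qquad\nu(\fg')-\delta(\fg')\geq u-c.
\end{equation}
If $W_i\subseteq V_i$ and $\fg'=\fg\cap\bigoplus_iW_i$, then we can take $c=\delta(\fg)$. This applies, for $J\subseteq I$, to the subalgebra
$$\fg[J]=\bigcap_{i\notin J}\fh_i=\fg\cap\bigoplus_{i\in J}V_i.$$
It also applies, with $u=\nu(\fg)$, to any subalgebra strictly between some $\fh_i$ and $\fg$. Passing to such a subalgebra does not increase $\delta$ or decrease $\nu-\delta$. Say that $\fg$ is {\bf primitive} if each $\fh_i\neq\fg$ is a maximal proper subalgebra. By repeating the last step, we get:
\begin{quote}
($\ddagger$) Every $\fg$ has a primitive subalgebra of defect at most $\delta(\fg)$ and size at least $\nu(\fg)-\delta(\fg)$.
\end{quote}

Let $\fk_i$ be the largest ideal of $\fg$ contained in $\fh_i$, and let $\fg_i=\fg/\fk_i$. If $\fg'$ is a subalgebra, then $\fg'_i$ is a quotient of the image of $\fg'$ in $\fg_i$. Thus $\dim\fg'_i\leq\dim\fg_i$, with equality only if $\fg'$ maps onto $\fg_i$.

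The next lemma collects some classical facts about primitive actions.

\bigskip

{\sc Lemma 3.2}: {\em Let $\fh$ be a maximal proper subalgebra of $\fq$ that has codimension $k$ and contains no nonzero ideal of $\fq$.

$(a)$ If $\fb,\fb'$ are nonzero ideals and $[\fb,\fb']=0$, then $\dim\fb=k$.

$(b)$ If $\fq$ is not semisimple, then it has an abelian ideal $\fv$ of dimension $k$ that is an irreducible $\fq$-module and is its own centralizer. Moreover, $\fq/\fv$ is reductive.

$(c)$ $\dim\fq\leq k+k^2+k^3$.}

\bigskip

{\it Proof}. (a) By maximality, $\fb+\fh=\fb'+\fh=\fq$. Both $\fh$ and $\fb'$ normalize $\fb\cap\fh$, which is therefore an ideal, and so is $0$.

(b) Let $\fv$ be any nonzero abelian ideal. By (a), the centralizer of $\fv$ and every nonzero ideal inside $\fv$ have dimension $k$. So $\fv$ is a faithful irreducible module for $\fq/\fv$, which implies that $\fq/\fv$ is reductive.

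(c) By (b), we can assume that $\fq$ is semisimple. Let $\fq^j=\fq$ for $j<0$, let $\fq^0=\fh$, and let $\fq^{j+1}=\{\xi\in\fq^j:[\xi,\fq]\subseteq\fq^j\}$ for $j\geq0$. Then $[\fq^i,\fq^j]\subseteq\fq^{i+j}$, and $\bigcap_j\fq^j$ is an ideal inside $\fh$, so it is $0$. If $\xi\in\fq^2$ and $\eta\in\fq$, then $\ad\xi\,\ad\eta$ maps each $\fq^j$ into $\fq^{j+1}$ and so has trace $0$. The Killing form is nondegenerate, so $\fq^2=0$. For $j=0,1$, the bracket embeds $\fq^j/\fq^{j+1}$ into ${\rm Hom}(\fq/\fh,\fq^{j-1}/\fq^j)$. The bound follows. \qed

\bigskip

If $\fg$ is primitive, then call $i$ {\bf affine} if $\fg_i$ is nonzero and not semisimple. For such $i$, let $\fv_i\subseteq\fg_i$ be the ideal given by Lemma~3.2(b).

\bigskip

{\sc Lemma 3.3}: {\em If $\fg$ is primitive, has defect at most $k$ and has at most $a$ affine indices, then $\nu(\fg)$ is bounded in terms of $k$ and $a$.}

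\bigskip

{\it Proof}. Let $K=k+k^2+k^3$. The intersection $\fk$ of the $\fk_i$ for affine $i$ is an ideal of codimension at most $aK$. Its radical is a solvable ideal of $\fg$, so it vanishes in the semisimple $\fg_i$ as well as in the affine ones. Hence the radical is $0$, and $\fk$ is a direct sum of simple algebras, each an ideal of $\fg$. Let there be $t$ of them.

Say that a summand $\fs$ {\em acts at} $i$ if $\fs\not\subseteq\fh_i$. Each summand acts at three or more indices. The sum of those acting at $i$ embeds into $\fg_i$, so each has dimension at most $K$. By Lemma~3.2(a), if two summands act at $i$, then each has dimension $\dim V_i$. Three cannot act at $i$, for then the sum of two of them would also have this dimension. Divide the number $\dim V_i$ equally among the summands acting at $i$, and call $i$ {\em shared} if there are two.

Each summand $\fs$ receives at least $\dim\fs+1$ in total. Indeed, if it acts at three shared indices, then it receives at least $\frac32\dim\fs$, and $\dim\fs\geq3$. Otherwise, set aside two indices at which it acts, including all the shared ones. These contribute at least $\frac12$ each. By Definition~3.1, $\fs$ embeds into the sum of the $V_i$ for the other indices at which it acts, and so those contribute at least $\dim\fs$.

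Therefore $\dim\fk+t\leq\sum_i\dim V_i\leq\dim\fk+aK+k$. It follows that $t\leq aK+k$ and that $\nu(\fg)\leq\sum_i\dim V_i\leq(aK+k)(K+1)$. \qed

\bigskip

{\sc Theorem 3.4}: {\em For all $k,N\geq1$ there is $n$ such that every indexed Lie algebra of defect at most $k$ and size at least $n$ has an abelian subalgebra of defect at most $k+k^2$ and size at least $N$.}

\bigskip

{\it Proof}. Let $\cC$ be the class of indexed Lie algebras of defect at most $k$ having no such abelian subalgebra. Suppose that their sizes are unbounded. Any subalgebra of defect at most $k$ of a member of $\cC$ is in $\cC$.

By ($\ddagger$) and Lemma~3.2(c), there is a least $d$ such that the number of $i$ with $0<\dim\fg_i\leq d$ is unbounded for $\fg\in\cC$. Let $n_0$ bound the number of $i$ with $0<\dim\fg_i<d$ for $\fg\in\cC$. Passing first to $\fg[J]$, where $J=\{i:0<\dim\fg_i\leq d\}$, and then to a primitive subalgebra, we get primitive members of $\cC$ of unbounded size in which every $\dim\fg_i\leq d$. By Lemma~3.3, we can fix a primitive $\fg\in\cC$ for which the set $I_0$ of affine indices with $\dim\fg_i=d$ is as large as we like.

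The space $(\bigoplus_iV_i)/\fg$ has dimension at most $k$. So there is $B\subseteq I_0$, with $|B|\leq k$, such that the $V_i$ for $i\in B$ span the same subspace of it as the $V_i$ for $i\in I_0$. For nonempty $J\subseteq I_0\backslash B$, write $\fg^J=\fg[B\cup J]$. By the choice of $B$, each $\fg^{\{j\}}$ projects onto $V_j$. Consequently,
$$\fg^J=\sum_{j\in J}\fg^{\{j\}}.$$
For $i\in I_0$ and $\xi\in\fg$, let $P_i(\xi)$ be the characteristic polynomial of $\xi$ acting on $\fv_i$. Its coefficients are polynomial functions of $\xi$ of degree at most $k$.

Order $I_0\backslash B$ linearly. Assign to each subset $J=\{j_0<\cdots<j_{k+1}\}$ the set of those $u\leq k$ for which $P_{j_u}$ and $P_{j_{u+1}}$ agree on $\fg^J$. By Ramsey's Theorem, there is a homogeneous $H\subseteq I_0\backslash B$ that is as large as we like. Let $\fg'=\fg^H$. Then $\fg'\in\cC$, and $\fg'_i\neq0$ for each $i\in H$. So $\fg'$ maps onto $\fg_i$ for all but at most $n_0$ of the $i\in H$. Let $H_0$ be what remains of $H$ after removing these exceptions and also the first $k$ and the last $k$ elements of $H$.

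\smallskip

{\sf Claim 1}: {\em There are distinct $i,j\in H_0$ such that $\fv_i\cong\fv_j$ as $\fg'$-modules.}

\smallskip

Let $i\in H_0$. Then $\fv_i$ is an abelian chief factor of $\fg'$. By Definition~3.1, $\fg'$ embeds into the product of the $\fg_j$ for $j\in(B\cup H)\backslash\{i\}$. By the Jordan--H\"older Theorem, there is such a $j$ for which $\fv_i$ is isomorphic, as a $\fg'$-module, to an abelian chief factor of the image of $\fg'$ in $\fg_j$. The $j\notin H_0$ account for at most $(3k+n_0)d$ isomorphism types. If $j\in H_0$, then the image is $\fg_j$. Since $\fg_j/\fv_j$ is reductive, each of its abelian chief factors is $\fv_j$ or the trivial one-dimensional module. The claim follows once $|H_0|>(3k+n_0)d+1$.

\smallskip

{\sf Claim 2}: {\em All the $P_i$, for $i\in H$, agree on $\fg'$.}

\smallskip

Let $i<j$ be as in Claim~1. For each $u\leq k$, there is a subset $\{j_0<\cdots<j_{k+1}\}$ of $H$ with $j_u=i$ and $j_{u+1}=j$. By homogeneity, for every $(k+2)$-element $J\subseteq H$, all the $P_l$ with $l\in J$ agree on $\fg^J$. Hence, for any $l,l'\in H$, the difference $P_l-P_{l'}$ vanishes on the sum of any $k$ of the spaces $\fg^{\{j'\}}$, $j'\in H$. Having degree at most $k$, it vanishes on the sum of all of them, which is $\fg'$. This proves Claim~2.

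\smallskip

Fix $j\in H_0$, and let $\fn$ be the kernel of the action of $\fg'$ on $\fv_j$. It is an ideal of $\fg'$ of codimension at most $k^2$. Let $i\in H_0$. By Claim~2, each element of $\fn$ acts nilpotently on $\fv_i$. By Engel's Theorem, the submodule of $\fv_i$ annihilated by $\fn$ is nonzero, so it is all of $\fv_i$. Since $\fv_i$ is its own centralizer, the image of $\fn$ in $\fg_i$ lies in $\fv_i$. Thus $[\fn,\fn]\subseteq\fh_i$.

Let $\fa=\fn\cap\fg[H_0]$. Then $[\fa,\fa]\subseteq\fh_i$ for every $i\in I$, so $\fa$ is abelian. Its codimension in $\bigoplus_{i\in H_0}V_i$ is at most $k+k^2$. By ($\dagger$), its defect is at most $k+k^2$ and its size is at least $|H_0|-k-k^2$. For large $H$, this contradicts $\fg\in\cC$. \qed

\bigskip

{\bf \S4.\@ Finding parallel webs.} We now attach an indexed Lie algebra to a transverse net. The vectors $\partial_ix(t)$ need not be determined, even in direction, by the point $x(t)$. The first step is to make them vary independently of each other along the fibers of $x$.

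Shrinking if necessary, regard $M$ as an open subset of Euclidean space. For $P\subseteq I$, let $\rho(P)$ be the rank of the map $\big(x,\langle\partial_ix:i\in P\rangle\big)$. The transverse net is {\bf independent} if there is $d$ such that $\rho(P)=\rho(\varnothing)+d|P|$ whenever $|P|\leq3$.

\bigskip

{\sc Lemma 4.1}: {\em For all $k,N$ there is $n$ with the following property. Given a transverse net on $M$ of dimension at most $k$ and size at least $n$, there are an independent transverse net on a manifold $\widehat M$ of dimension at most $k(2k+1)$, indexed by an $N$-element set $I'\subseteq I$, and an analytic map $\widehat M\into M$ whose derivative maps $\widehat\cE_i$ injectively into $\cE_i$ for each $i\in I'$.}

\bigskip

{\it Proof}. Let $\rho(i|B)=\rho(B\cup\{i\})-\rho(B)$. This is at most $k$ and does not increase as $B$ grows. Let $n_0=N$ and $n_d=N+N^2n_{d-1}$, and take $n=n_k$.

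Let $d\leq k$ be least such that there are disjoint $B,I_0\subseteq I$ with $|B|\leq2(k-d)$, $|I_0|\geq n_d$ and $\rho(i|B)\leq d$ for all $i\in I_0$. There is such a $d$, since $d=k$ qualifies. If $d>0$, then, by minimality, for each $P\subseteq I_0$ with $|P|\leq2$ there are fewer than $n_{d-1}$ elements $i\in I_0\backslash P$ with $\rho(i|B\cup P)<d$. So, whether or not $d>0$, we can choose $N$ elements $i$ of $I_0$, one after another, so that $\rho(i|B\cup P)=d$ for each set $P$ of at most two previously chosen elements. If $I'$ is the set of these, then
\begin{equation}\tag{$*$}
\rho(B\cup P)=\rho(B)+d|P|\qquad\mbox{whenever $P\subseteq I'$ and $|P|\leq3$.}
\end{equation}

Let $\hat x=\big(x,\langle\partial_bx:b\in B\rangle\big)$. For $i\in I'$, let
$$\hat f_i\big(y,\langle w_b\rangle_{b\in B}\big)=\big(f_i(y),\langle df_i(y)w_b\rangle_{b\in B}\big).$$
The components of $\hat f_i\hat x$ are $f_ix$ and the $\partial_b(f_ix)$, so $\partial_i(\hat f_i\hat x)=0$. Also, $\partial_i\hat x\neq0$. Shrink $T$ so that $\hat x$ is a submersion onto a manifold $\widehat M$ on which each $\hat f_i$ has constant rank.

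The projection $\widehat M\into M$ maps $\widehat\cE_i$ into $\cE_i$. Consider a vector $(0,\langle\dot w_b\rangle)\in\widehat\cE_i$ in its kernel. Then $\dot w_b\in\cE_i$. Since $df_b(y)w_b=0$ on $\widehat M$, also $\dot w_b\in\cE_b$. Hence $\dot w_b=0$. This proves the injectivity, and it follows that $\widehat\cE_i\cap\widehat\cE_j=0$ for $i\neq j$.

It remains to check independence. If $i\in I'$ and $b\in B$, then $g=(f_i,f_b)$ is an immersion, and
$$0=\partial_i\partial_b(gx)=dg(\partial_i\partial_bx)+d^2g(\partial_ix,\partial_bx).$$
So $\partial_i\partial_bx$ is an analytic function of $x$, $\partial_ix$ and $\partial_bx$. The rank of $\big(\hat x,\langle\partial_i\hat x:i\in P\rangle\big)$ is therefore $\rho(B\cup P)$, and $(*)$ applies. \qed

\bigskip

The next step produces a structure on $M$ that no longer refers to $T$. Suppose that $\cD_i\subseteq\cE_i$ ($i\in I$) are subbundles such that
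\begin{equation}\tag{F1}
[\cD_i,\cD_j]\subseteq\cD_i\oplus\cD_j\qquad\mbox{for }i\neq j,
\end{equation}
where brackets are taken between local sections. For sections $u$ of $\cD_i$ and $v$ of $\cD_j$, let $\nabla_uv$ be the $\cD_j$-component of $[u,v]$. Then
$$[u,v]=\nabla_uv-\nabla_vu.$$
The expression $\nabla_uv$ is linear over functions in $u$ and obeys the Leibniz rule in $v$; that is, it is a connection on $\cD_j$ in the directions of $\cD_i$. If $i,j,l$ are distinct, then we get by linearity a connection on $\cD_l$ in the directions of $\cD_i\oplus\cD_j$. For sections $u,v,w$ of $\cD_i,\cD_j,\cD_l$, let
$$\Omega(u,v)w=\nabla_u\nabla_vw-\nabla_v\nabla_uw-\nabla_{[u,v]}w.$$
This is a value of the curvature of any ordinary connection on $\cD_l$ that locally extends $\nabla$, so it depends only on the values of $u,v,w$ at a point. Expanding the Jacobi identity for $u,v,w$ gives
\begin{equation}\tag{J}
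\Omega(u,v)w+\Omega(v,w)u+\Omega(w,u)v=0.
\end{equation}
We call $(\cD_i)_{i\in I}$ {\bf flat} if it satisfies (F1) and
\begin{equation}\tag{F2}
\Omega(\cD_i,\cD_j)\cD_l=0\qquad\mbox{for distinct }i,j,l.
\end{equation}

\bigskip

{\sc Lemma 4.2}: {\em Given an independent transverse net, we can shrink $M$ so that there is a flat family of nonzero involutive subbundles $\cD_i\subseteq\cE_i$.}

\bigskip

{\it Proof}. Shrink $T$ so that the maps defining $\rho(P)$ have constant rank and so that, in suitable coordinates, $x$ is a projection $M\times Z\into M$ with $Z$ a ball. For $p\in M$, let
$$\cD_i(p)={\rm span}\{\partial_ix(t):x(t)=p\}.$$
Each $z\in Z$ gives an analytic vector field $p\mapsto\partial_ix(p,z)$, and these span $\cD_i$. So $\cD_i$ is a subbundle on the open set where its dimension is largest. Shrink $M$ so that every $\cD_i$ is a subbundle.

Let $P\subseteq I$ and $|P|\leq3$. On a fiber of $x$, each $\partial_ix$ has rank $d$, and $\langle\partial_ix:i\in P\rangle$ has rank $d|P|$. Locally, then, the image of the latter map is open in the product of the images of the former. By analyticity, the values of $\partial_ix$ on any nonempty open subset of the fiber span $\cD_i(p)$. Therefore:
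\begin{quote}
$(*)$ A multilinear map on $\prod_{i\in P}\cD_i(p)$ is zero if it vanishes at $\langle\partial_ix(t):i\in P\rangle$ whenever $x(t)=p$.
\end{quote}

Let $\langle u_a\rangle$ and $\langle v_b\rangle$ be local frames of $\cD_i$ and $\cD_j$. Write $\partial_ix=\sum_a\lambda_au_a$ and $\partial_jx=\sum_b\mu_bv_b$, where $\lambda_a,\mu_b$ are functions on $T$ and the vector fields are evaluated at $x$. The equation $\partial_i\partial_jx=\partial_j\partial_ix$ becomes
$$\sum_{a,b}\lambda_a\mu_b[u_a,v_b]+\sum_b(\partial_i\mu_b)v_b-\sum_a(\partial_j\lambda_a)u_a=0.$$
Modulo $\cD_i+\cD_j$, the bracket is a bilinear map on $\cD_i(p)\times\cD_j(p)$. The equation shows that it vanishes at $\langle\partial_ix,\partial_jx\rangle$. By $(*)$, (F1) holds.

The $\cD_j$-component of the same equation says that $\partial_jx$, as a section of the pullback $x^*\cD_j$, is parallel in the direction $\partial_i$. So, for distinct $i,j,l$, the section $\partial_lx$ is parallel in the two commuting directions $\partial_i$ and $\partial_j$. Hence $\Omega(\partial_ix,\partial_jx)\partial_lx=0$. By $(*)$, (F2) holds.

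It remains to make the bundles involutive. Fix $i$, and shrink $M$ so that $\cD_i'=\cD_i+[\cD_i,\cD_i]$ is a subbundle. It lies in $\cE_i$, since $\cE_i$ is involutive. We show that the family stays flat when $\cD_i$ is replaced with $\cD_i'$. Finitely many such replacements will then finish the proof.

Let $u,u'$ be sections of $\cD_i$, and let $v$ be a section of $\cD_j$. The identity
$$[[u,u'],v]=[u,[u',v]]-[u',[u,v]]$$
shows that (F1) is preserved. Its $\cD_j$-component shows that $\nabla_{[u,u']}=[\nabla_u,\nabla_{u'}]$ on $\cD_j$, for every $j\neq i$. Now let $l\neq i,j$. Together with (F2), this gives $[\nabla_u,\nabla_y]=\nabla_{[u,y]}$ on $\cD_l$ for every section $y$ of $\cD_i\oplus\cD_j$, and similarly for $u'$. Thus, on $\cD_l$,
\begin{align*}
[\nabla_{[u,u']},\nabla_v]&=[\nabla_u,[\nabla_{u'},\nabla_v]]-[\nabla_{u'},[\nabla_u,\nabla_v]]\\
&=\nabla_{[u,[u',v]]}-\nabla_{[u',[u,v]]}=\nabla_{[[u,u'],v]}.
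\end{align*}
So $\Omega(\cD_i',\cD_j)\cD_l=0$. The same holds with $j$ and $l$ interchanged, and then (J) gives $\Omega(\cD_j,\cD_l)\cD_i'=0$. \qed

\bigskip

In the next proof, the bracket is that of a matched pair of Lie algebroids \cite{mok}, here with many summands. The second paragraph proves the well-known local triviality of a transitive Lie algebroid \cite{mac}.

\bigskip

{\sc Lemma 4.3}: {\em Let $(\cD_i)_{i\in I}$ be a flat family of nonzero involutive subbundles $\cD_i\subseteq\cE_i$, and let $\dim M\leq k$. Then there is an indexed Lie algebra $\fg$, of defect at most $k$ and size at least $|I|-k$, with the following property. For each abelian subalgebra $\fa$, there is a parallel web of dimension $\delta(\fa)$ in $M$ for $\nu(\fa)$ of the indices.}

\bigskip

{\it Proof}. Shrink $M$ so that $\sum_i\cD_i$ is a subbundle. It is involutive, so we can replace $M$ with an integral manifold and assume that $\sum_i\cD_i=TM$. Let $\cL=\bigoplus_i\cD_i$ be the external direct sum, and let $\sigma:\cL\into TM$ be addition. Define a bracket on sections of $\cL$ by using the usual bracket within each $\cD_i$ and using $\nabla_uv-\nabla_vu\in\cD_j\oplus\cD_i$ between $\cD_i$ and $\cD_j$. Then $\sigma$ preserves brackets, and $[u,\phi v]=\phi[u,v]+((\sigma u)\phi)v$ for functions $\phi$. The Jacobi identity holds for sections taken from at most two summands, because $\sigma$ is injective on $\cD_i\oplus\cD_j$. For sections from three different summands, the components of the Jacobi sum are the three terms in (J), and they vanish by (F2).

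Take coordinates $y_1,\ldots,y_q$ on a box around a point $p$, which is their origin, and shrink $M$ to this box. There are commuting sections $e_1,\ldots,e_q$ of $\cL$ with $\sigma e_a=\partial/\partial y_a$. Indeed, given $e_1,\ldots,e_{a-1}$, the operators $[e_b,\cdot\,]$ form a flat connection on $\cL$ in the first $a-1$ coordinate directions. Lift $\partial/\partial y_a$ to $\cL$ along $y_1=\cdots=y_{a-1}=0$, and let $e_a$ be the parallel extension. Then $\sigma e_a$ commutes with each $\partial/\partial y_b$, $b<a$, and so equals $\partial/\partial y_a$ everywhere. In the end, the operators $[e_a,\cdot\,]$ form a flat connection on $\ker\sigma$. Its parallel sections form a Lie algebra $\fg$. By evaluation at $p$, we identify $\fg$ with the kernel of $\sigma$ in $\bigoplus_i\cD_i(p)$, and we write $\xi=\langle\xi_i\rangle_{i\in I}$ accordingly.

Let $G$ be a Lie group with Lie algebra $\fg$, let $Q=M\times G$, and let $\pi:Q\into M$ be the projection. Send $e_a$ to $\partial/\partial y_a$ and each $\xi\in\fg$ to its left-invariant vector field, and extend linearly over functions on $M$. This sends each section $u$ of $\cL$ to a vector field on $Q$ that is invariant under left translation by $G$ and projects to $\sigma u$. It preserves brackets and identifies $\pi^*\cL$ with $TQ$. Thus $TQ=\bigoplus_i\widetilde\cD_i$, where $\widetilde\cD_i$ corresponds to $\cD_i$, and every partial sum of the $\widetilde\cD_i$ is involutive and $G$-invariant.

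Near $o=\langle p,1\rangle$, let $Q_i$ be the local space of leaves of $\bigoplus_{j\neq i}\widetilde\cD_j$, and let $o_i$ be the leaf of $o$. Then $Q$ is locally $\prod_iQ_i$, with $\widetilde\cD_i$ tangent to the $i$th factor. In particular, $f_i\pi$ does not depend on the $i$th factor. The group $G$ acts locally on each $Q_i$, its action on $Q$ is the diagonal one, and this action preserves $\pi$. The isotropy algebra at $o_i$ is $\fh_i=\{\xi\in\fg:\xi_i=0\}$, which is therefore a subalgebra. Since $\cD_i\cap\cD_j=0$, each nonzero $\xi\in\fg$ has at least three nonzero components. So $\fg$ is an indexed Lie algebra. It has codimension at most $k$ in $\bigoplus_i\cD_i(p)$, and ($\dagger$) gives the bounds on its defect and size.

Let $\fa$ be an abelian subalgebra, and let $W_i=\{\xi_i:\xi\in\fa\}$. Because $\fa$ is abelian, for small $\xi\in\fa$ the point $\exp(\xi)o_i$ depends only on $\xi_i$. Denote it by $\gamma_i(\xi_i)$. For small $\eta\in\fa$ and $w\in W_i$, we have $\exp(\eta)\gamma_i(w)=\gamma_i(w+\eta_i)$. Near the origin of $W=\bigoplus_iW_i$, define
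$$\Psi(w)=\pi\big(\langle\gamma_i(w_i):i\in I\rangle\big).$$
Then $\Psi$ is analytic, $f_i\Psi$ does not depend on $w_i$, and $d\Psi(0)$ is the restriction of $\sigma$. Moreover, $\Psi(w+\eta)=\Psi(w)$ for small $\eta\in\fa$. So $\Psi$ induces an analytic map $\Phi$ near the origin of $W/\fa$, a space of dimension $\delta(\fa)$. For each of the $\nu(\fa)$ indices with $W_i\neq0$, let $v_i\in W/\fa$ be the image of a nonzero element of $W_i$. Then $\partial_{v_i}\Phi(0)\neq0$ and $\partial_{v_i}(f_i\Phi)=0$. On a small ball, this is a parallel web. \qed

\bigskip

{\sc Theorem 4.4}: {\em For each $k$ there is $r$ such that, for each $N$, every transverse net of dimension at most $k$ and of large enough size has a parallel web of dimension $r$ for $N$ of its indices.}

\bigskip

{\it Proof}. Let $k'=k(2k+1)$ and $r=k'+(k')^2$. Apply Lemmas~4.1, 4.2 and~4.3 in turn to get an indexed Lie algebra of defect at most $k'$ and of large size. By Theorem~3.4 and Lemma~4.3, $\widehat M$ has a parallel web of dimension at most $r$ for $N$ indices. Its composition with the map $\widehat M\into M$ of Lemma~4.1 is a parallel web in $M$. Dummy variables bring its dimension up to $r$. \qed

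\bigskip

{\it Proof of Theorem 0.5}. If $\Phi$ is a parallel web in $\cA_S$ and $u\in U$, then $t\mapsto\Phi(u+\sum_ct_cv_c)$ is an array on a small box. By Theorem~1.3, $\cA_S$ is not absolutely colorable. So (1) and (2) cannot both hold.

Suppose that (1) fails. If (2) holds with $r=1$, we are done. Otherwise, let $k,q$ be as in Lemma~2.2, and let $r$ be given by Theorem~4.4. For any $N$, one of the transverse nets of Lemma~2.2 has a parallel web $\Phi:U\into M\subseteq A^q$ of dimension $r$ for $Nq$ indices. For each of these indices $i$, one of the $q$ coordinates $\Phi':U\into A$ of $\Phi$ has $\partial_{v_i}\Phi'\neq0$ at the center of $U$. The same $\Phi'$ serves for $N$ of them. Let $S\in\cK$ consist of the corresponding $N$ parameters $c_i$. On a smaller ball, $\Phi'$ is a parallel web in $\cA_S$. Thus (2) holds. \qed

\bigskip

{\bf \S5.\@ Sprays.} We first apply Theorem~0.5 to hyperplane sections of an arbitrary real algebraic set. There, a parallel web with many directions must contain a {\bf polynomial curve}, by which we mean the image of a nonconstant polynomial map $\RR\into\RR^k$. The Nullstellensatz argument that shows this is familiar from the theory of box splines \cite{dm}.

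\bigskip

{\sc Theorem 5.1}: {\em For each real algebraic set $A\subseteq\RR^k$ there is $n<\omega$ with the following property. Let $S$ be a finite set of at least $n$ linear forms on $\RR^k$, any $k$ or fewer of which are linearly independent, and none of which is constant on a polynomial curve contained in $A$. Let the classes of $E_\lambda$ be the level sets of $\lambda$ in $A$. Then $(A;E_\lambda)_{\lambda\in S}$ is absolutely colorable.}

\bigskip

{\it Proof}. Let $\cK$ consist of all finite sets of forms satisfying these two conditions. By Theorem~0.5, it suffices to show that if $S\in\cK$ and $|S|\geq kr$, then $\cA_S$ has no parallel web of dimension $r$. Suppose that $\Phi:U\into A$ and $\langle v_\lambda:\lambda\in S\rangle$ form one. Each $v_\lambda$ is nonzero.

For a subspace $W\subseteq\RR^r$, let $S_W=\{\lambda\in S:v_\lambda\in W\}$. Choose a nonzero $W$ of least dimension such that $|S_W|\geq k\dim W$. If $W'$ is a proper subspace of $W$, then $|S_{W'}|\leq k\dim W'$, so
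\begin{equation}\tag{$*$}
|S_W\backslash S_{W'}|\geq k.
\end{equation}

Let $J\subseteq S_W$ have $k$ elements, and let $D_J=\prod_{\lambda\in J}\partial_{v_\lambda}$. Since $\lambda(\partial_{v_\lambda}\Phi)=0$ and the derivatives commute, $D_J\Phi$ is annihilated by every $\lambda\in J$. These forms are independent, so $D_J\Phi=0$.

Regard the $D_J$ as elements of the symmetric algebra of $W$, that is, as homogeneous polynomials on the dual of $W$. They have no common complex zero other than $0$. Indeed, the kernel of a nonzero linear map $W\into{\mathbb C}$ is a proper subspace $W'$, and by $(*)$ we can take $J$ disjoint from $S_{W'}$. By the Nullstellensatz, the ideal generated by the $D_J$ contains all monomials of some degree. So all derivatives of $\Phi$ of that order in directions from $W$ vanish.

Fix $u\in U$ and $\lambda\in S_W$. For small $t$, the map $t\mapsto\Phi(u+tv_\lambda)$ agrees with a nonconstant polynomial map $\gamma$. The conditions $\gamma(t)\in A$ and $\lambda(\gamma(t))=\lambda(\gamma(0))$ are polynomial equations that hold for small $t$, and so they hold for all $t$. This contradicts $S\in\cK$. \qed

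\bigskip

A polynomial curve is unbounded, so the last condition on $S$ holds whenever the level sets are bounded. Thus Theorem~5.1 applies to every compact algebraic set. Applied to the unit sphere, and to the two-sheeted hyperboloid with timelike forms, it shows that the spherical and hyperbolic spaces of every dimension are covered by finitely many sprays for their own metrics. For Euclidean space we use the paraboloid.

\bigskip

{\it Proof of Theorem 0.6(a)}. Identify $\RR^m$ with
$$A=\{\langle x,y\rangle\in\RR^m\times\RR:y=\|x\|^2\}.$$
For $c\in\RR^m$, let $\lambda_c(x,y)=y-2c\cdot x$. On $A$, this equals $\|x-c\|^2-\|c\|^2$. So its level sets correspond to the spheres centered at $c$ and are bounded. Forms $\lambda_c$ are linearly independent exactly when the points $c$ are affinely independent. Apply Theorem~5.1 with $k=m+1$. In an acceptable coloring, the points of color $\lambda_c$ form a spray centered at $c$. \qed

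\bigskip

The lower bound comes from an explicit net. Its building block is the change of variables, used in \cite{dlv1,sch10}, that turns circles with collinear centers into parallel lines.

\bigskip

{\sc Lemma 5.2}: {\em Suppose that $c_0,\ldots,c_{n-1}\in\RR^m$ lie in the union of $h$ pairwise perpendicular hyperplanes, where $2h\leq m$. Then the hyperspace of spheres with these centers has a net. Hence, if sprays with these centers cover $\RR^m$, then $2^{\aleph_0}<\aleph_{n-1}$.}

\bigskip

{\it Proof}. Place the origin on all the hyperplanes, and let $w_j$ ($j<h$) be their unit normals. Choose $u_j$ ($j<h$) so that the $2h$ vectors $u_j,w_j$ are orthonormal. Partition the indices into sets $G_j$ so that $c_i\cdot w_j=0$ for $i\in G_j$, and for such $i$ let $b_i=c_i\cdot u_j$. For $t$ near the origin of $\RR^n$, let
$$y_j=\sum_{i\in G_j}t_i,\qquad z_j=\Big(1+2\sum_{i\in G_j}b_it_i-y_j^2\Big)^{1/2},\qquad x=\sum_{j<h}(y_ju_j+z_jw_j).$$
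Then $x$ is one-to-one in each variable, and $\|x\|^2=h+2\sum_ib_it_i$. If $i\in G_j$, then $\partial_ix=u_j+(\partial_iz_j)w_j$, so $c_i\cdot\partial_ix=b_i$. Hence $\partial_i\|x-c_i\|^2=2b_i-2b_i=0$, and $x$ is a net. The last assertion follows from Theorem~1.3. \qed

\bigskip

{\it Proof of Theorem 0.6(b)}. Since $n\leq\sum_{j<h}(m-j)$, we can split the centers into sets $C_j$ with $|C_j|\leq m-j$. Successively choose unit vectors $w_j$ orthogonal to $w_0,\ldots,w_{j-1}$ and to all differences of points of $C_j$. This imposes at most $j+(m-j-1)<m$ independent linear conditions, so it can be done. Each $C_j$ lies in a hyperplane with normal $w_j$, and Lemma~5.2 applies. \qed

\bigskip

The distinction between collinear and noncollinear centers in the plane now has the following counterpart in all dimensions.

\bigskip

{\sc Corollary 5.3}: {\em Let $m\geq2$, and let $C\subseteq\RR^m$ be an irreducible algebraic set. If $C$ lies in no hyperplane, then $\RR^m$ is covered by finitely many sprays with centers in $C$. If $C$ lies in a hyperplane, then the existence of such a covering implies that $2^{\aleph_0}<\aleph_\omega$.}

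\bigskip

{\it Proof}. In the first case, $C$ is not contained in a finite union of hyperplanes, so it has arbitrarily large finite subsets in general position. Apply Theorem~0.6(a). In the second case, apply Lemma~5.2 with $h=1$. \qed

\bigskip

Let $s(m)$ be the least number of centers in $\RR^m$ for which the hyperspace of spheres is absolutely colorable. Then $s(m)$ sprays always cover $\RR^m$, and fewer do not if $2^{\aleph_0}>\aleph_\omega$. We have proved that
$$hm-\binom h2<s(m)<\omega,\qquad\mbox{where }h=\lfloor m/2\rfloor.$$
By Theorem~0.2, the lower bound is sharp when $m=2$. Because it relies on Corollary~1.4, our proof gives no explicit upper bound.

\bigskip

{\it Question 5.4}: Is $s(m)=O(m^2)$? Are $s(3)=4$ and $s(4)=8$?

\bigskip

\end{document}
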